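\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sk}{Sk}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\op}{{\rm op}}
\newcommand{\Ab}{\mathcal Ab}
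\newcommand{\Sp}{\mathcal Sp}
\newcommand{\dCh}{d\mathcal Ch}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\To}{\longrightarrow}
\numberwithin{equation}{section}

\begin{document}

\title[Dold-Kan correspondences for dendroidal objects]{Additive and stable Dold-Kan correspondences \\ for dendroidal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Dold-Kan correspondence for the whole dendroidal category, with non-planar trees and vertices of any valence. Dendroidal objects in a weakly idempotent complete additive category are equivalent to chain complexes graded by a category $\Pi$ of trees and homotopy classes of faces. Dendroidal objects in a stable $\infty$-category are equivalent to diagrams on $\Pi$. The first result extends the planar correspondence of Guti\'errez, Lukacs and Weiss, and corrects it for trees with nullary vertices. The second extends Lurie's correspondence between simplicial and filtered objects.
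\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Dold and Kan \cite{dold,kan}, a simplicial abelian group $A$ can be recovered from its normalized chain complex
$$
N(A)_n=A_n/\{\text{degenerate elements}\},\qquad d=\sum_{i=0}^n(-1)^i\partial_i^*,
$$
and every non-negatively graded complex arises in this way. There is also a homotopical form of the theorem, due to Lurie \cite[Theorem 1.2.4.1]{HA}: for every stable $\infty$-category $\cC$, the skeletal filtration gives an equivalence
$$
\Fun(\Delta^\op,\cC)\simeq\Fun(\N,\cC),
$$
where $\N$ is the poset of natural numbers.

In this paper we extend both results to the category $\Omega$ of rooted trees of Moerdijk and Weiss \cite{MW}, which plays for operads the role that $\Delta$ plays for categories. The problem was first considered by Guti\'errez, Lukacs and Weiss \cite{GLW}. Their main theorem states that abelian presheaves on the category $\Omega_p$ of \emph{planar} trees are equivalent to certain complexes, which have one operator for each elementary face; some of the operators vanish and the others anticommute. We recover this description for trees without nullary vertices. For all planar trees, as stated in \cite[Theorem 7.3]{GLW}, it does not hold. Contracting the edge between a nullary and a binary vertex creates a unary vertex, and we show that this rules out any description of the kind by relations with at most two terms (Proposition~\ref{twoterm}).

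Several general approaches to such correspondences are available. Following Pirashvili \cite{pirashvili} and S{\l}omi\'nska \cite{slominska}, Lack and Street \cite{LS}, Walde \cite{walde} and Berger, Cazanave and Waschkies \cite{berger} give conditions under which diagrams correspond to zero-preserving functors on a pointed category. Proposition~\ref{twoterm} also excludes an answer of this form, indexed by a directed pointed category, for $\Omega_p$. To our recollection, the lecture \cite{berger} mentions non-planar trees, with credit to Ba\v si\'c and Moerdijk, but we know of no written account. Ba\v si\'c and Nikolaus \cite{BN} construct the homology of non-planar dendroidal sets and remark that it leads to a correspondence of a different kind \cite[Remark 5.7]{BN}. Recently Warg \cite{warg} has treated crossed simplicial groups by Morita theory. Li \cite{li1,li2} has reduced to linear algebra both the projectivity of standard modules over generalized Reedy categories and the computation of the maps between them; the category of trees studied in \cite{li1} is not $\Omega$.

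Our description rests on one definition. Let $\Pi$ be the category obtained from the category of trees and injective maps by identifying any two sections of the same degeneracy. For linear trees this gives $\N$. A \emph{dendroidal complex} $C$ has an object $C_T$ for each tree, functorial in isomorphisms, and an operator $\gamma^\sharp$ for each map $\gamma$ of $\Pi$ that adds one vertex. For each map $\theta$ of $\Pi$ that adds two vertices we impose the equation
$$
\sum_{\theta=\gamma\gamma'}\gamma'^\sharp\gamma^\sharp=0.
$$
We prove in Theorem~\ref{main} that normalization is an equivalence
$$
N\colon\Fun(\Omega^\op,\cA)\To\dCh(\cA)
$$
for every additive category $\cA$ in which split epimorphisms have kernels. In Theorem~\ref{stable} we construct, for every stable $\infty$-category $\cC$, an equivalence
$$
\Sk\colon\Fun(\Omega^\op,\cC)\To\Fun(\Pi,\cC).
$$
Under this equivalence, the unique filling of a horn becomes the invertibility of a single map of the diagram (Corollary~\ref{horns}). All these results hold as well for planar, open and linear trees.

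The reduction to standard modules follows the Morita-theoretic pattern of \cite{slominska,li2}, and our signs are a planar-free form of those in \cite{GLW,BN}. The main new step is a Koszul resolution, in the spirit of \cite{priddy}, with $\Pi$ in the role of the Koszul dual. It comes from two acyclicity results for faces of trees, proved in Sections~\ref{sec:signs} and~\ref{sec:homotopy}.

\section{Trees and faces}
We recall what we need about $\Omega$; see \cite{MW} and \cite[Chapter 3]{HM}.

\subsection{Maps of trees}
Trees are finite and rooted, and a vertex may have any number $n\ge0$ of inputs. We write $\eta$ for the tree with no vertices, $\mathsf C_n$ for the corolla with $n$ leaves and $L_n$ for the linear tree with $n$ vertices. A tree $T$ has $|T|$ vertices and a set of edges $E(T)$, partially ordered so that the root is the least element. We denote by $\lambda(T)$ the set of leaves and by $\lambda(e)$ the set of leaves $l\ge e$.

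The symmetric operad generated by $T$ has an operation with inputs $e_1,\dots,e_n$ and output $e$, necessarily unique, if and only if the $e_i$ are pairwise incomparable, $e_i\ge e$ for all $i$, and $\lambda(e)=\bigcup_i\lambda(e_i)$. A map $f\colon S\to T$ in $\Omega$ is a function on edges that sends vertices to operations. It then preserves all operations, so
\begin{equation}\label{leaves}
\lambda(f(e))=\coprod_{l\in\lambda(e)}\lambda(f(l)).
\end{equation}
We write $x\preceq y$ if $x\le y$ and $\lambda(x)=\lambda(y)$, that is, if there is a unary operation from $y$ to $x$. Maps preserve this partial order.

A \emph{face map} is a map that is injective on edges. A function $h\colon E(S)\to E(T)$ is a face map if and only if, for each vertex of $S$ with output $s$ and inputs $s_1,\dots,s_n$,
\begin{equation}\label{facemap}
h(s_i)>h(s),\quad\text{the $h(s_i)$ are pairwise incomparable},\quad
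\lambda(h(s))=\bigcup_i\lambda(h(s_i)).
\end{equation}
Its \emph{codimension} is $|T|-|S|$. Every face map is an isomorphism onto a unique \emph{face} $R\subset T$, which is a tree obtained from a subtree $T_R$ of $T$ by contracting some inner edges of $T_R$. We have $R\subset R'$ if and only if $T_R\subset T_{R'}$ and $E(R)\subset E(R')$. Faces of codimension one are called \emph{elementary}. The elementary faces of $T$ that contain a given face $R$ are the following:
\begin{itemize}
\item[(i)] The contraction $T/e$ of an inner edge $e\notin E(R)$.
\item[(ii)] The subtree obtained by deleting a vertex $v$ outside $T_R$ whose edges, except possibly the one pointing towards $T_R$, are outer. These other edges are deleted along with $v$.
\end{itemize}

A unary vertex $v$, with output $v^-$ and input $v^+$, gives a map $\sigma_v\colon T\to T\backslash v$ that identifies $v^-$ and $v^+$. A \emph{degeneracy} is a composite of such maps and isomorphisms. Every map $f$ factors uniquely as a degeneracy followed by the inclusion of a face $\im f$, and it factors through $\sigma_v$ if and only if $f(v^-)=f(v^+)$. The fibres of a degeneracy are chains for $\preceq$. By \eqref{facemap}, any choice of one edge in each fibre is a section. We denote by $\delta_v^\pm$ the section of $\sigma_v$ that chooses $v^\pm$.

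\subsection{Variants}
Fix a presheaf $X$ on $\Omega$ that sends degeneracies to bijections, and let $\T=\Omega/X$ be its category of elements. The terminal presheaf gives $\T=\Omega$. The presheaf of planar structures gives $\Omega_p$. Subterminal presheaves give $\Delta$ (the linear trees) and the category of \emph{open} trees (those without nullary vertices), and one can also impose planarity and openness together.

An element of $X_T$ induces one on every face of $T$ and on the codomain of every degeneracy of $T$, and the sections of a degeneracy of $\T$ lie in $\T$. Hence everything said above about factorizations, faces and sections holds in $\T$. From now on a tree is an object of $\T$, all maps are maps of $\T$, and we omit $X$ from the notation.

\section{Signs and intervals of faces}\label{sec:signs}
\subsection{A sign convention}
Let $I(T)$ be the set of edges of $T$ that are outputs of vertices, and let $\ori(T)$ be the top exterior power of the free abelian group on $I(T)$. An isomorphism $\alpha\colon S\to T$ induces an isomorphism $\sgn(\alpha)\colon\ori(T)\to\ori(S)$. If $F\subset T$ is elementary, then $I(F)=I(T)\setminus\{\kappa\}$, where $\kappa$ is the contracted edge or the output of the deleted vertex. We define
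$$
\sgn(F\subset T)\colon\ori(T)\To\ori(F),\qquad
\kappa\wedge\omega\longmapsto
\begin{cases}
-\omega&\text{if $\kappa\in E(F)$,}\\
\omega&\text{otherwise.}
\end{cases}
$$
By composition, this defines $\sgn(\partial)$ for every face map $\partial$ of codimension one.

\begin{lem}\label{sections}
Let $v$ be a unary vertex of $T$. Then $\sgn(\delta_v^+)=-\sgn(\delta_v^-)$. Every elementary face of $T$ other than the images of $\delta_v^\pm$ contains both edges of $v$.
\end{lem}
\begin{proof}
If $v^+$ is a leaf, then $\kappa=v^-$ for both sections, and $v^-$ lies in exactly one of the two images. Otherwise, let $e=\sigma_v(v^\pm)$. Then $\sgn(\delta_v^\pm)$ sends $v^-\wedge v^+\wedge\omega$ to $\pm e\wedge\omega$. For the second assertion, an inner edge is omitted only by its contraction, and an outer edge of $v$ is omitted only by deleting $v$ and keeping its other edge.
\end{proof}

\begin{lem}\label{diamond}
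A face $S\subset T$ of codimension two lies in exactly two elementary faces, and the two resulting maps $\ori(T)\to\ori(S)$ are opposite.
\end{lem}
\begin{proof}
Suppose first that every vertex outside $T_S$ has an edge in $T_S$. Then $S$ is obtained by two contractions or deletions which can be performed in either order, and these two orders give the only intermediate faces. Each step has the same edge $\kappa$ and the same sign in both orders, so the claim follows from the antisymmetry of the wedge product.

Otherwise there are two vertices $v,w$ outside $T_S$, joined by an edge $e$ not in $T_S$, and $w$ has an edge in $T_S$. We can either delete $v$ and then $w$, or contract $e$ and then delete the merged vertex. Let $o$ be the output of the lower of $v$ and $w$. If $v$ is above $w$, both ways remove first $e$ and then $o$ from $I(T)$. The first steps have opposite signs and the second steps have the same sign. If $v$ is below $w$, all four signs are positive, but $o$ and $e$ are removed in opposite orders.
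\end{proof}

We obtain a chain complex
$$
M(T)=\bigoplus_{F\subset T}\ori(F),
$$
with $\ori(F)$ in degree $|F|$ and with differential the sum of the maps $\sgn$. For a face $R$, let $M(R,T)$ be the quotient complex spanned by the faces that contain $R$.

\subsection{Acyclicity of intervals}
We will use the simplest case of a Morse matching \cite{forman}. Suppose that a complex has a basis $\cB_0\amalg\cB_1$, that $\cB_0$ spans a subcomplex, and that the component of the differential from $\cB_1$ to $\cB_0$ is a bijection up to signs. Then the complex is the cone of an isomorphism, so it is acyclic. We say in this case that $\cB_1$ is \emph{matched} with $\cB_0$.

\begin{prop}\label{interval}
If $R\ne T$, then $M(R,T)$ is acyclic.
\end{prop}
\begin{proof}
If some inner edge $e$ of $T_R$ is contracted in $R$, then $F\mapsto F/e$ matches the faces containing $e$ with those omitting it.

Suppose now that $R=T_R$, and proceed by induction on $|T|$. Choose a vertex $v$ outside $R$ as far from $R$ as possible, and let $e$ be its edge pointing towards $R$. The faces containing $e$ span a quotient of $M(R,T)$. In this quotient, deleting $v$ matches the faces $F$ such that $v$ is in $T_F$ with the remaining ones, so the quotient is acyclic. If $e\in E(R)$, we are done. If not, $e$ is an inner edge with both vertices outside $R$, and hence $R\ne T/e$. The subcomplex spanned by the faces omitting $e$ is $M(R,T/e)$, which is acyclic by induction.
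\end{proof}

\section{Homotopic faces}\label{sec:homotopy}
\subsection{The category $\Pi$}
\begin{dfn}
Two face maps $h,h'\colon S\to T$ are \emph{adjacent} if they differ at exactly one edge $s$, and $h(s)$ and $h'(s)$ are comparable for $\preceq$. \emph{Homotopy} is the equivalence relation generated by adjacency. The category $\Pi$ has trees as objects and homotopy classes $[h]$ of face maps as morphisms.
\end{dfn}

Composition is well defined, since composing adjacent maps with a face map on either side gives equal or adjacent maps. By \eqref{facemap}, inserting a unary vertex $v$ in the edge $s$ shows that the adjacent pairs are exactly the pairs $k\delta_v^-,k\delta_v^+$ with $k$ a face map. In particular, a face map of $\Omega$ adjacent to a map of $\T$ is itself in $\T$, and the morphisms of codimension zero in $\Pi$ are just the isomorphisms of trees.

\begin{lem}\label{lifts}
Let $\sigma$ be a degeneracy. If $\sigma h=\sigma h'$ is a face map, then $h$ and $h'$ are homotopic. In particular, all sections of $\sigma$ are homotopic.
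\end{lem}
\begin{proof}
One passes from any section to any other by changing the chosen edge in one fibre at a time. In general, since $k=\sigma h$ is injective, $h=\delta k$ and $h'=\delta'k$ for some sections $\delta,\delta'$.
\end{proof}

Thus $\Pi$ is the category described in the introduction.

\subsection{Low faces}
For a face map $h\colon S\to T$ and an edge $s$ of $S$, let $m_s(h)$ be the lowest edge $x\preceq h(s)$ such that replacing $h(s)$ by $x$ gives a face map.

\begin{dfn}
A face map $h$ is \emph{low} if $m_s(h)=h(s)$ for every $s$. A face is low if its inclusion is low.
\end{dfn}

If $s$ is an input of a vertex, we call the output of that vertex the \emph{parent} of $s$, and its other inputs the \emph{siblings} of $s$.

\begin{lem}\label{invariance}
If $h$ and $h'$ are adjacent and agree on the parent of $s$, or if they are adjacent and $s$ is the root, then $m_s(h)=m_s(h')$.
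\end{lem}
\begin{proof}
By \eqref{facemap}, an edge $x\preceq h(s)$ can replace $h(s)$ if and only if $x>h(p)$ for the parent $p$ and $x\not\le h(t)$ for all siblings $t$. There is no condition if $s$ is the root. If $h$ and $h'$ differ at $s$, then one of the two chains of such edges $x$ is a non-empty initial segment of the other. If they differ at a sibling $t$, then $h(t)$ and $h'(t)$ are comparable to each other and incomparable to $h(s)$, so they have the same greatest lower bound with $h(s)$, and the condition on $x$ is unchanged. No other edge is involved.
\end{proof}

A \emph{cell} from $S$ to $T$ is a pair $(R,\sigma)$, where $R\subset T$ is a face and $\sigma\colon R\to S$ is a degeneracy. By \eqref{facemap}, passing to the fibres $G_s=\sigma^{-1}(s)$ identifies cells with families $G=(G_s)_{s\in E(S)}$ of non-empty $\preceq$-chains in $E(T)$ such that every \emph{selection} $s\mapsto h(s)\in G_s$ is a face map. The elementary faces of $R$ on which $\sigma$ restricts to a degeneracy are obtained by removing one edge from some $G_s$ with at least two elements. Define
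$$
H(S,T)=\bigoplus_{(R,\sigma)}\ori(R),
$$
graded by $|R|$, with differential the sum of the maps $\sgn$ over these elementary faces. It is a complex by Lemma~\ref{diamond}.

The cells of degree $|S|$ are the face maps $S\to T$, and those of degree $|S|+1$ are the adjacent pairs. By Lemma~\ref{sections}, taking homotopy classes is therefore a chain map
$$
\varepsilon\colon H(S,T)\To\Z\Pi(S,T)\otimes\ori(S),
$$
with target concentrated in degree $|S|$, which is an isomorphism on homology in that degree. It is equivariant for $\Aut(S)$.

\begin{prop}\label{cells}
The map $\varepsilon$ is a quasi-isomorphism, and every homotopy class contains exactly one low map.
\end{prop}
\begin{proof}
Number the edges $s_1,\dots,s_n$ of $S$ so that each comes after its parent. Let $Z_i$ be the subcomplex spanned by the cells all of whose selections satisfy $h(s_j)=m_{s_j}(h)$ for $j\le i$. Thus $Z_0=H(S,T)$.

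If $s$ is the root, or if the chain of $G$ at the parent of $s$ is a singleton, then by Lemma~\ref{invariance} the function $m_s$ takes a single value $m_s(G)$ on the selections of $G$. By induction on $j$, a cell $G$ of $Z_i$ therefore has $G_{s_j}=\{m_{s_j}(G)\}$ for $j\le i$. In particular, $Z_n$ is concentrated in degree $|S|$ and has the low maps as a basis.

Let $G$ be a cell of $Z_{i-1}$, and put $s=s_i$ and $m=m_s(G)$. Adjoining $m$ to $G_s$ gives a cell, by the definition of $m$. Since $s$ is not the parent of any $s_j$ with $j\le i$, Lemma~\ref{invariance} shows that this cell is in $Z_{i-1}$ and has the same value of $m_s$. The faces of $G$ also have this value. Now $Z_{i-1}/Z_i$ has as a basis the cells with $G_s\ne\{m_s(G)\}$, and removing $m_s(G)$ from $G_s$ matches those that contain it with those that do not. Hence $Z_n\to H(S,T)$ is a quasi-isomorphism, which gives both assertions.
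\end{proof}

It follows that every $\theta\in\Pi(S,T)$ can be written uniquely as an isomorphism followed by the class of the inclusion of a low face. In particular, $\Aut(S)$ acts freely on $\Pi(S,T)$.

\section{Dendroidal complexes}
\begin{dfn}\label{complex}
A \emph{dendroidal complex} $C$ in an additive category $\cA$ consists of an object $C_T$ for every tree $T$ and a map $\gamma^\sharp\colon C_T\to C_S$ for every $\gamma\colon S\to T$ in $\Pi$ of codimension at most one, subject to two conditions:
\begin{itemize}
\item[(i)] $\id^\sharp=\id$, and $(\gamma\gamma')^\sharp=\gamma'^\sharp\gamma^\sharp$ whenever $\gamma$ or $\gamma'$ is an isomorphism.
\item[(ii)] For every $\theta\colon S\to T$ in $\Pi$ of codimension two,
$$
\sum_{\theta=\gamma\gamma'}\gamma'^\sharp\gamma^\sharp=0.
$$
The sum runs over the factorizations into two maps of codimension one, up to isomorphism of the middle tree. Equivalently, $\gamma$ is required to be the class of the inclusion of a low elementary face.
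\end{itemize}
Maps of dendroidal complexes are families of maps commuting with the operators. We denote the resulting category by $\dCh(\cA)$.
\end{dfn}

Let $\cD$ be the $\Z$-linear category generated by the maps of $\Pi$ of codimension at most one, with the relations corresponding to (i) and (ii). Then $\dCh(\cA)$ is the category of additive functors $\cD^\op\to\cA$.

\begin{exa}
For $\T=\Delta$, the low faces of $L_n$ are its initial segments. Hence $\Pi=\N$, and dendroidal complexes are non-negatively graded chain complexes.
\end{exa}

\begin{exa}\label{three}
Let $T$ be the tree
$$
\xy<0.08cm,0cm>:
(0,0)*{}="1"; (0,9)*=0{\bullet}="2"; (-10,18)*{}="3"; (10,18)*=0{\bullet}="4";
(-2.5,4)*{\scriptstyle a}; (-8,13)*{\scriptstyle b}; (8,13)*{\scriptstyle c};
"1";"2" **\dir{-}; "2";"3" **\dir{-}; "2";"4" **\dir{-};
\endxy
$$
Its elementary faces are $\partial_1\colon\mathsf C_2\to T$, $\partial_2\colon L_1=T/c\to T$ and $\partial_3\colon\mathsf C_0\to T$. We name maps from $\eta$ by their edges. The maps $a,b\colon\eta\to T$ are homotopic, and they remain so in $L_1$ but not in $\mathsf C_2$. If $d$ is the operator of the unique class $\eta\to L_1$, the two relations at $T$ are
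$$
a^\sharp\partial_1^\sharp+b^\sharp\partial_1^\sharp+d\,\partial_2^\sharp=0,
\qquad
c^\sharp\partial_1^\sharp+c^\sharp\partial_3^\sharp=0.
$$
\end{exa}

\subsection{Standard modules}
By a \emph{module} we mean a covariant functor $\T\to\Ab$. Let $P_T=\Z\T(T,-)$, and let $\overline P_T$ be its quotient by the submodule spanned by the non-injective maps. Thus $\overline P_T(U)$ has as a basis the face maps $T\to U$. Let $P_T^j\subset P_T$ be spanned by the maps whose image has at most $j$ vertices. Unique factorization gives
\begin{equation}\label{graded}
P_T^j/P_T^{j-1}\cong\bigoplus_{T\twoheadrightarrow S,\ |S|=j}\overline P_S,
\end{equation}
where the sum is over isomorphism classes of degeneracies of $T$.

\begin{lem}\label{projective}
The module $\overline P_T$ is a direct summand of $P_T$, and $P_T\cong\bigoplus_{T\twoheadrightarrow S}\overline P_S$.
\end{lem}
\begin{proof}
We use the classical normalization operator. Number the unary vertices $v_1,\dots,v_n$ of $T$ so that lower ones come first. Put $\sigma_i=\sigma_{v_i}$, $\pi_i=\delta^-_{v_i}\sigma_i$ and
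$$
e=(1-\pi_n)\cdots(1-\pi_1)\in\Z\T(T,T).
$$
The map $\pi_i$ moves only the edge $v_i^+$. For $i>j$ this is not an edge of $v_j$, so $\sigma_j\pi_i$ factors through $\sigma_j$. Since $\sigma_j(1-\pi_j)=0$, it follows that $\sigma_je=0$ for all $j$. Thus $f\mapsto fe$ kills the non-injective maps. Moreover $1-e$ is a combination of non-injective maps, so $f\mapsto fe$ induces a section of $P_T\to\overline P_T$. All the quotients in \eqref{graded} are therefore projective, and the filtration splits.
\end{proof}

\subsection{The universal complex}\label{universal}
Put $Q_T=\overline P_T\otimes\ori(T)$. For $\gamma\colon S\to T$ in $\Pi$ of codimension at most one, define
\begin{equation}\label{operator}
\gamma^\sharp\colon Q_T\To Q_S,\qquad
f\otimes\omega\longmapsto\sum_{\partial\in\gamma}f\partial\otimes\sgn(\partial)\omega.
\end{equation}
We check that this formula vanishes on a map $f$ that factors through some $\sigma_v$. This is clear in codimension zero. In codimension one, Lemma~\ref{sections} shows that $f\partial$ is non-injective unless $\partial=\delta_v^\pm\alpha$ for an isomorphism $\alpha$. These terms occur in homotopic pairs, which cancel by the same lemma. Hence $\gamma^\sharp$ is a map of modules.

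For trees $T$ and $U$, let $K_T(U)$ be the graded group generated by the symbols
$$
(f,\theta,\omega),\qquad f\colon S\to U,\quad\theta\in\Pi(S,T),\quad\omega\in\ori(S),
$$
of degree $|S|$. The symbols are additive in $\omega$, are zero if $f$ is not injective, and are identified along isomorphisms of $S$. Define
\begin{equation}\label{differential}
d(f,\theta,\omega)=\sum_{F\subset S\text{ elementary}}\bigl(f|_F,\ \theta|_F,\ \sgn(F\subset S)\omega\bigr).
\end{equation}
The cancellation above shows that the right-hand side is zero for non-injective $f$, so that $d$ is natural in $U$. By Lemma~\ref{diamond}, $d^2=0$. We have thus defined a functor $T\mapsto K_T$ from $\Pi$ to complexes of modules.

By Proposition~\ref{cells} we can take $\theta$ to be the class of the inclusion of a low face, so
\begin{equation}\label{koszul}
K_T=\bigoplus_{S\subset T\text{ low}}Q_S.
\end{equation}
The component of $d$ from $Q_R$ to $Q_S$ is the sum of the $\gamma^\sharp$ over the classes $\gamma\colon S\to R$ of codimension one with $[R\subset T]\gamma=[S\subset T]$. The equation $d^2=0$ on the summand $Q_T$ is then condition (ii) of Definition~\ref{complex}. Condition (i) is clear, so $Q$ is a dendroidal complex of modules.

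\section{The Dold-Kan correspondence}
We are going to prove that $Q\colon\cD^\op\to\Fun(\T,\Ab)$ is fully faithful. By the Yoneda lemma,
\begin{equation}\label{hom}
\Hom(\overline P_T,\overline P_V)=\{\xi\in\overline P_V(T)\mid(\sigma_v)_*\xi=0\text{ for every unary vertex $v$ of $T$}\}.
\end{equation}
In particular, $\alpha\mapsto\alpha^\sharp$ gives an isomorphism
\begin{equation}\label{diagonal}
\Z\Iso(V,T)\cong\Hom(Q_T,Q_V)\qquad\text{if $|V|\ge|T|$.}
\end{equation}

\begin{prop}\label{resolution}
If $|V|<|T|$, then the complex $\Hom(K_T,Q_V)$ is acyclic.
\end{prop}
\begin{proof}
Consider the complex of modules
$$
B_T=\bigoplus_{R\subset T}P_R\otimes\ori(R),\qquad
d(f\otimes\omega)=\sum_{F\subset R\text{ elementary}}f|_F\otimes\sgn(F\subset R)\omega,
$$
where $R$ runs over all faces. Since \eqref{differential} is valid for all $f$, the formula $\rho(f\otimes\omega)=(f,[R\subset T],\omega)$ defines a chain map $\rho\colon B_T\to K_T$.

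Filter $B_T$ by the submodules $P_R^j$, and filter $K_T$ by degree. Both filtrations are finite, and $\rho$ preserves them. If $f=m\sigma$, with $\sigma\colon R\to S$ a degeneracy and $m$ a face map, then $\im(f|_F)$ has $|S|$ vertices if and only if $\sigma|_F$ is a degeneracy. By \eqref{graded}, the map induced by $\rho$ on the $j$-th quotients is therefore the sum of the maps
$$
1\otimes\varepsilon\colon\overline P_S\otimes_{\Aut(S)}H(S,T)\To\overline P_S\otimes_{\Aut(S)}\bigl(\Z\Pi(S,T)\otimes\ori(S)\bigr)
$$
over the isomorphism classes of trees $S$ with $j$ vertices. Each $\overline P_S(U)$ is free over $\Z\Aut(S)$, so these are quasi-isomorphisms by Proposition~\ref{cells}. Thus $\rho$ is a quasi-isomorphism of bounded complexes of projectives, and hence a homotopy equivalence.

Finally, $\Hom(P_R,\overline P_V)$ has as a basis the face maps $h\colon V\to T$ with $\im h\subset R$. Hence $\Hom(B_T,\overline P_V)$ is the sum, over all face maps $h\colon V\to T$, of the duals of the complexes $M(\im h,T)$. These are finite, free and acyclic by Proposition~\ref{interval}, so their duals are acyclic.
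\end{proof}

\begin{prop}\label{faithful}
The map $\cD(V,T)\to\Hom(Q_T,Q_V)$ is an isomorphism for all trees $V$ and $T$.
\end{prop}
\begin{proof}
If $|V|\ge|T|$, then $\cD(V,T)$ is spanned by the isomorphisms and we apply \eqref{diagonal}. For $|V|<|T|$ we use induction on $|T|$. Let $R$ and $S$ run over the low faces of $T$ of codimension one and two, respectively. The description of the differential of \eqref{koszul} gives a commutative diagram
$$
\xymatrix@C-2mm{
\bigoplus_S\cD(V,S)\ar[r]\ar[d]&\bigoplus_R\cD(V,R)\ar[r]\ar[d]&\cD(V,T)\ar[d]\\
\bigoplus_S\Hom(Q_S,Q_V)\ar[r]&\bigoplus_R\Hom(Q_R,Q_V)\ar[r]&\Hom(Q_T,Q_V).}
$$
In the top row the composite is zero by relation (ii). The second map in that row is onto, since by relation (i) every word of positive codimension ending in $T$ can be rewritten so as to end with a class $[R\subset T]$. By Proposition~\ref{resolution}, the bottom row is exact and its second map is onto. The first two vertical maps are isomorphisms by induction, and a diagram chase shows that so is the third.
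\end{proof}

We can now prove the additive correspondence.

\begin{thm}\label{main}
Let $\cA$ be an additive category in which split epimorphisms have kernels. There is an equivalence of categories $N\colon\Fun(\T^\op,\cA)\to\dCh(\cA)$ given by
$$
(NA)_T=\coker\Bigl(\bigoplus_vA_{T\backslash v}\xrightarrow{(\sigma_v^*)}A_T\Bigr)\otimes\ori(T),
\qquad
\gamma^\sharp=\sum_{\partial\in\gamma}\partial^*\otimes\sgn(\partial),
$$
where $v$ runs over the unary vertices of $T$. Its inverse $\Gamma$ satisfies
$$
(\Gamma C)_T\cong\bigoplus_{T\twoheadrightarrow S}C_S.
$$
\end{thm}
\begin{proof}
Suppose first that $\cA$ is idempotent complete. Let $\mathcal P$ be the category of finitely generated projective modules. The functors $T\mapsto P_T$ and $T\mapsto Q_T$ embed $(\Z\T)^\op$ and $\cD^\op$ fully faithfully in $\mathcal P$, by the Yoneda lemma and Proposition~\ref{faithful}. By Lemma~\ref{projective}, each of the two images generates $\mathcal P$ under finite sums and summands. Restriction therefore identifies the category of additive functors $\mathcal P\to\cA$ with both $\Fun(\T^\op,\cA)$ and $\dCh(\cA)$.

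The exact sequence $\bigoplus_vP_{T\backslash v}\to P_T\to\overline P_T\to0$ consists of projectives, so it splits and is preserved by additive functors. Together with \eqref{operator}, this gives the formulas for $N$. The formula for $\Gamma$ is Lemma~\ref{projective}.

In general, embed $\cA$ in its idempotent completion. We have $A_T\cong\bigoplus_{T\twoheadrightarrow S}(NA)_S$, where one summand is $(NA)_T$ and the others have $|S|<|T|$. By induction on $|T|$ and the hypothesis on $\cA$, the functor $A$ takes values in $\cA$ if and only if $NA$ does.
\end{proof}

\begin{rem}
For $\T=\Delta$, number the edges of $L_n$ from the root and orient $L_n$ accordingly. Then $\gamma^\sharp=\sum_i(-1)^i\partial_i^*$, and Theorem~\ref{main} is the classical correspondence. The formulas for $N$ commute with restriction along $\Delta\to\Omega_p\to\Omega$, so the three correspondences are compatible.
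\end{rem}

\section{The role of nullary vertices}
We now compare Theorem~\ref{main} with \cite{GLW}. There, an elementary face is \emph{normal} if it omits an edge of a maximal linear part other than the top one. A complex in the sense of \cite[Definition 6.1]{GLW} has one operator for each elementary face, normal faces act by zero, and the squares of Lemma~\ref{diamond} anticommute.

\begin{prop}
For open planar trees, these complexes coincide with those of Definition~\ref{complex}.
\end{prop}
\begin{proof}
In an open tree, $x\preceq y$ holds only along chains of unary vertices. A face is therefore low if and only if it meets each maximal such chain in an initial segment. So the low elementary faces are the non-normal ones, and composites of low maps are low. Consequently, if a face $S\subset T$ of codimension two is not low, both of its factorizations involve a normal face and its square imposes no condition. If it is low, the factorizations of $[S\subset T]$ in $\Pi$ correspond to the factorizations of $S\subset T$ into two low faces, and the two relations agree.
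\end{proof}

The tree $T$ of Example~\ref{three} shows what changes with nullary vertices. It has no normal faces, but its face $L_1$ has one. For $A=\Z\Omega_p[T]$, the element $\id_T$ lies in the intersection of the kernels of the normal faces, while $\partial_2^*(\id_T)$ does not. So \cite[Proposition 6.3]{GLW} fails. The next result shows that no other choice of functor, signs or normal faces can give \cite[Theorem 7.3]{GLW}.

\begin{prop}\label{twoterm}
Consider a quiver whose vertices have degrees in $\N$ and whose arrows raise the degree, with relations of the form $p=0$ or $p=\pm q$, where $p$ and $q$ are paths of positive length. Its category of contravariant representations in abelian groups is not equivalent to $\Fun(\Omega_p^\op,\Ab)$.
\end{prop}
\begin{proof}
Let $\cE$ be the $\Z$-linear category presented by the quiver. Let $\cD$ be as above for $\T=\Omega_p$, with one tree in each isomorphism class. In both categories the endomorphism rings are $\Z$, and non-zero maps between distinct objects raise the degree.

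For such a category, the indecomposable finitely generated projective presheaves are the representable ones. Indeed, let $J\ne0$ be finitely generated and projective, and take $T$ of maximal degree with $J(T)\ne0$. The quotient of $J(T)$ by the images of the groups $J(T')$ with $T'\ne T$ is free, because this is so for representables. This quotient is $J(T)$ itself. Hence $J$ maps onto the presheaf with value $\Z$ at $T$ and zero elsewhere. A lift of this map to the presheaf represented by $T$ is onto, and so it splits.

By Theorem~\ref{main}, an equivalence would therefore give an isomorphism $\cE\cong\cD$. Each group of maps in $\cE$ is a sum of cyclic groups, with every path equal to zero or, up to sign, to one of the generators. The groups of maps in $\cD$ are torsion free by \eqref{hom}. So they would have bases such that any composite of basis elements is zero or, up to sign, a basis element.

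Let $T$ be the tree of Example~\ref{three}. By Proposition~\ref{faithful} and \eqref{hom}, the groups $\cD(\mathsf C_2,T)$, $\cD(L_1,T)$, $\cD(\mathsf C_0,T)$, $\cD(\eta,L_1)$ and $\cD(\eta,\mathsf C_0)$ have rank one, with generators $\partial_1$, $\partial_2$, $\partial_3$, $b-a$ and $c$. Hence $b-a$ and $c$ are, up to sign, basis elements of $\cD(\eta,T)=\Z\{a,b,c\}$. Composition with $\partial_1$ is an isomorphism $\cD(\eta,\mathsf C_2)\to\cD(\eta,T)$, so it identifies the two bases up to sign. Thus $b-a$ and $c$ are, up to sign, basis elements of $\cD(\eta,\mathsf C_2)$. The mirror image of $T$ shows the same for $c-a$ and $b$. This gives four basis elements in a group of rank three, a contradiction.
\end{proof}

\section{The stable correspondence}
In this section $\Sp$ is the $\infty$-category of spectra, $\Sph$ is the sphere spectrum and $\map$ denotes mapping spectra. We write $\Z\otimes-$ for the smash product with $H\Z$, with values in the derived $\infty$-category of abelian groups. Our aim is to lift the functor $T\mapsto K_T$ to $\Fun(\T,\Sp)$.

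Let $\bP_T=\Sigma^\infty_+\T(T,-)$, and let $\overline\bP_T$ be its quotient by the suspension spectrum of the subfunctor of non-injective maps. Let $\cS\subset\Fun(\T,\Sp)$ be the smallest full stable subcategory containing all the $\bP_T$. The filtration \eqref{graded} comes from a filtration of $\T(T,-)$. By induction on $|T|$, the objects $\overline\bP_T$ therefore also generate $\cS$ as a stable subcategory.

\subsection{Realization}
A map $f\colon S\to T$ induces a pointed map $\lambda(T)_+\to\lambda(S)_+$. It sends a leaf $l$ to the leaf $s$ with $l\in\lambda(f(s))$ if there is one, and to the base point otherwise. This is well defined and functorial by \eqref{leaves}. We obtain a functor
$$
W\colon\T\To\Sp,\qquad W(T)=\map(\Sigma^\infty\lambda(T)_+,\Sph).
$$
Here $\Z\otimes W$ is the module $T\mapsto\Z\lambda(T)$, with $f_*(s)=\sum_{l\in\lambda(f(s))}l$. For a presheaf of sets $Y$ on $\T$, let $\|Y\|=\Sigma^\infty_+Y\otimes_\T W$ be the homotopy colimit of $W$ over the elements of $Y$. It is a connective spectrum.

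Omitting $\theta$ from the construction in Section~\ref{universal} makes $U\mapsto M(U)$ a complex of modules $M$. In degree $j$ it is the sum of the modules $\overline P_S\otimes_{\Aut(S)}\ori(S)$ over the isomorphism classes of trees with $j$ vertices. Recall that $Y$ is \emph{normal} if each $\Aut(S)$ acts freely on the non-degenerate elements of $Y_S$. The complex $\Z Y\otimes_\T M$ is the normalized chain complex of Ba\v si\'c and Nikolaus, and the next lemma is a version of their computation of its homology \cite{BN}.

\begin{lem}\label{homology}
For normal $Y$, there is a natural equivalence $\Z\otimes\|Y\|\simeq\Z Y\otimes_\T M$.
\end{lem}
\begin{proof}
Sending an edge $e$ of $U$ to $\sum_{l\in\lambda(e)}l$ defines a map $M(U)\to\Z\lambda(U)$. It kills the boundaries of corollas, and it is natural by \eqref{leaves}. Filter $M(U)$ by the root edge of a face, with higher edges first. The quotient belonging to an edge $e$ is $M(e,U_e)$, where $U_e$ is the subtree of all edges and vertices above $e$. By Proposition~\ref{interval}, it is acyclic unless $e$ is a leaf. Hence the leaves form a basis of the homology of $M(U)$, and $M$ is a resolution of $\Z\otimes W$.

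We have $\Z\otimes\|Y\|\simeq\Z Y\otimes_\T^L(\Z\otimes W)$, so it remains to see that the terms of $M$ have no higher Tor with $\Z Y$. Let $F_\bullet$ be a free resolution of $\ori(S)$ over $\Z\Aut(S)$. Then $\overline P_S\otimes_{\Aut(S)}F_\bullet$ is a projective resolution of $\overline P_S\otimes_{\Aut(S)}\ori(S)$. The group $\Z Y\otimes_\T\overline P_S$ is free on the non-degenerate elements of $Y_S$, and hence free over $\Z\Aut(S)$. The claim follows.
\end{proof}

\subsection{Skeleta}
For trees $T$ and $U$ we define a presheaf $Y_T(U)$ by
$$
Y_T(U)_V=\{(f,\theta)\mid f\colon V\to U,\ \theta\in\Pi(\im f,T)\}.
$$
A map $a\colon V'\to V$ acts by $(f,\theta)\mapsto(fa,\theta|_{\im(fa)})$. This presheaf is functorial in $T\in\Pi$ by composition.

It is also functorial in $U\in\T$. A map $g\colon U\to U'$ restricts to a degeneracy $\bar g\colon\im f\to\im(gf)$, and we put
$$
g_*(f,\theta)=(gf,\theta[\delta]),
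$$
where $\delta$ is a section of $\bar g$. By Lemma~\ref{lifts} the choice of $\delta$ is irrelevant, and composites of sections are sections. To see that $g_*$ commutes with the action of $a$, we must compare two face maps $\im(gfa)\to\im f$. Their composites with $\bar g$ both equal the inclusion $\im(gfa)\subset\im(gf)$, so they are homotopic by the same lemma.

We have obtained a functor
$$
\bK\colon\Pi\To\Fun(\T,\Sp),\qquad\bK_T(U)=\|Y_T(U)\|.
$$
The non-degenerate elements of $Y_T(U)$ are the pairs $(f,\theta)$ with $f$ injective. So $Y_T(U)$ is normal, and Lemma~\ref{homology} and \eqref{differential} give
\begin{equation}\label{lift}
\Z\otimes\bK_T\simeq K_T,\qquad\text{naturally in $T\in\Pi$.}
\end{equation}

\begin{lem}\label{filtration}
The object $\bK_T$ has a finite filtration whose $j$-th quotient is the sum of the objects $\Sigma^j\overline\bP_S$ over the low faces $S\subset T$ with $j$ vertices. Consequently, the $\bK_T$ lie in $\cS$ and generate it as a stable subcategory.
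\end{lem}
\begin{proof}
Filter $Y_T(U)$ by the number of vertices of $\im f$; this is natural in $U$. An element of filtration exactly $j$ is given by a unique triple consisting of a low face $S\subset T$ with $j$ vertices, a face map $S\to U$ and a degeneracy $V\to S$. Write $\T[S]$ for the representable presheaf and $\partial\T[S]$ for the union of its proper faces. The $j$-th quotient is then
$$
\bigvee_S\bigl(\T(S,U)/\{\text{non-injective maps}\}\bigr)\wedge\bigl(\T[S]/\partial\T[S]\bigr),
$$
naturally in $U$. The cofibre of $\|\partial\T[S]\|\to\|\T[S]\|$ is connective. By Lemma~\ref{homology} its homology is $\ori(S)$ in degree $j$, so it is equivalent to $\Sigma^j\Sph$. This proves the first assertion. The top quotient is $\Sigma^{|T|}\overline\bP_T$, so the second follows by induction on $|T|$.
\end{proof}

\begin{prop}\label{spectral}
The map $\Sigma^\infty_+\Pi(T,T')\to\map(\bK_T,\bK_{T'})$ is an equivalence.
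\end{prop}
\begin{proof}
Mapping spectra in $\cS$ are finite, since the sets of maps in $\T$ are finite. It is therefore enough to check the claim on integral homology. As $\bK_T$ is in $\cS$, we have $\Z\otimes\map(\bK_T,\bK_{T'})\simeq\map(\bK_T,\Z\otimes\bK_{T'})$. By \eqref{lift}, and since $K_T$ is a bounded complex of projectives, this is the complex $\Hom(K_T,K_{T'})$. A class $\varphi\in\Pi(T,T')$ goes to the chain map $K_\varphi$.

By Proposition~\ref{resolution}, we do not change the homology if we replace $K_{T'}$ by its quotient consisting of the terms of degree at least $|T|$. By \eqref{diagonal}, the resulting $\Hom$ complex is concentrated in degree zero, where it is
$$
\bigoplus_{V\subset T'\text{ low},\ |V|=|T|}\Hom(Q_T,Q_V)\cong\bigoplus_V\Z\Iso(V,T).
$$
Each $\varphi$ is uniquely of the form $[V\subset T']\alpha^{-1}$ with $V$ low and $\alpha\in\Iso(V,T)$, and $K_\varphi$ restricts to $\alpha^\sharp$ on $Q_T$. So the maps $K_\varphi$ form a basis.
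\end{proof}

For a small $\infty$-category $\mathcal J$ and a presentable stable $\infty$-category $\cC'$, functors $\mathcal J\to\cC'$ are equivalent to colimit-preserving functors $\Fun(\mathcal J^\op,\Sp)\to\cC'$, by restriction to the representable objects; see \cite[Theorem 5.1.5.6]{HTT} and \cite[Corollary 1.4.4.5]{HA}. We write $A\otimes_\T-$ for the extension of a functor $A\colon\T^\op\to\cC'$. The object $A\otimes_\T\overline\bP_S$ is the homotopical version of $(NA)_S$.

\begin{thm}\label{stable}
For every stable $\infty$-category $\cC$, the formula $(\Sk A)(T)=A\otimes_\T\bK_T$ defines an equivalence
$$
\Sk\colon\Fun(\T^\op,\cC)\To\Fun(\Pi,\cC).
$$
The object $(\Sk A)(T)$ has a finite filtration whose $j$-th quotient is the sum of the objects $\Sigma^j(A\otimes_\T\overline\bP_S)$ over the low faces $S\subset T$ with $j$ vertices.
\end{thm}
\begin{proof}
Extend $\bK$ to a colimit-preserving functor $\bK_!\colon\Fun(\Pi^\op,\Sp)\to\Fun(\T,\Sp)$. It sends the representable objects, which are compact generators, to compact generators by Lemma~\ref{filtration}. It is an equivalence on the mapping spectra between them by Proposition~\ref{spectral}. Hence $\bK_!$ is an equivalence, and it identifies the stable subcategory generated by the representable objects with $\cS$.

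We may assume that $\cC$ is small, by enlarging the universe. It is then a full stable subcategory of the presentable stable $\infty$-category $\Ind(\cC)$. Composition with $\bK_!$ gives an equivalence $\Fun(\T^\op,\Ind(\cC))\simeq\Fun(\Pi,\Ind(\cC))$. On either side, a diagram takes values in $\cC$ if and only if its extension sends $\cS$ into $\cC$. So the equivalence restricts as claimed. The last assertion is Lemma~\ref{filtration}.
\end{proof}

For $\T=\Delta$, the functor $W$ is constant and $Y_{L_n}(L_m)$ is the $n$-skeleton of the $m$-simplex. In this case Theorem~\ref{stable} is Lurie's theorem.

\subsection{Horns}
For an elementary face $\partial\colon R\subset T$, let $\Lambda^\partial[T]\subset\T[T]$ be the union of the other elementary faces.

\begin{cor}\label{horns}
Let $A\colon\T^\op\to\Sp$ be a functor. The restriction map $A_T\to\map(\Sigma^\infty_+\Lambda^\partial[T],A)$ is an equivalence if and only if $\Sk A$ sends $[\partial]$ to an equivalence.
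\end{cor}
\begin{proof}
Put $\bJ_T=\Sigma^\infty(\T[T]/\partial\T[T])$ and $\bJ=\Sigma^\infty(\T[T]/\Lambda^\partial[T])$. By Lemma~\ref{diamond}, every proper face of $R$ lies in $\Lambda^\partial[T]$. So there is a cofibre sequence
$$
\bJ\To\bJ_T\stackrel{\beta}{\To}\Sigma\bJ_R.
$$
By \eqref{lift}, the homology of the connective spectrum $(\Sk\bJ_T)(V)$ is $\Z\Pi(T,V)\otimes\ori(T)$, concentrated in degree $|T|$, naturally in $V$. The Hurewicz theorem and the Yoneda lemma then give $\Sk\bJ_T\simeq\Sigma^{|T|}\Sigma^\infty_+\Pi(T,-)$, and similarly for $R$.

Thus $\Sk\beta$ is classified by an element of $\Z\Pi(R,T)$, which can be read off in homology. By \eqref{differential} this element is $\pm[\partial]$. By Theorem~\ref{stable}, $\map(\beta,A)$ is therefore, up to sign and suspension, the map $(\Sk A)(R)\to(\Sk A)(T)$. Its cofibre is $\map(\bJ,A)$, which is the fibre of the restriction map.
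\end{proof}

In particular, the dendroidal spectra that are local with respect to all inner horns correspond to the diagrams on $\Pi$ that invert the classes of inner faces.

\end{document}
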